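\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\bb}{\mathfrak b}

\begin{document}

\title[Fr\'echet $\alpha_3$ families that are not bisequential]
{A Fr\'echet $\alpha_3$ almost disjoint family that is not bisequential, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruenhage asked whether an almost disjoint family whose space is Fr\'echet
and $\alpha_3$ must be bisequential. Corral and Hru\v s\'ak found
counterexamples under additional hypotheses such as
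$\mathfrak c\leq\omega_2$. We give one in ZFC. It is hereditarily
$\alpha_3$, and it provides a ZFC example of a productively Fr\'echet space
that is not $\aleph_0$-bisequential. Two related examples are also
constructed.
\end{abstract}

\maketitle

\section{Introduction}

Our results are listed below. The first three are theorems of ZFC.

\begin{theorem}\label{main}
There is an almost disjoint family of cardinality $\bb$ that is
hereditarily $\alpha_3$-FU and is not bisequential.
\end{theorem}

\begin{corollary}\label{cor}
There is a countable regular productively Fr\'echet space that is not
bisequential.
\end{corollary}

\begin{theorem}\label{alpha2}
There is a separable compact Hausdorff Fr\'echet $\alpha_2$-space of weight
$\omega_1$ with a countable subspace that is not bisequential.
\end{theorem}

\begin{theorem}[$\bb>\omega_1$ or $\mathfrak a=\omega_1$]\label{nothered}
There is an $\alpha_3$-FU almost disjoint family of cardinality $\bb$ with
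a subfamily that is productively Fr\'echet and is not $\alpha_3$.
\end{theorem}

A space is \emph{Fr\'echet} (FU) if each point in the closure of a set is
the limit of a sequence from that set. It is \emph{strongly Fr\'echet} if,
whenever $x$ is in the closure of each term of a descending sequence
$\{D_n:n\in\omega\}$, there are $x_n\in D_n$ converging to $x$. It is
\emph{productively Fr\'echet} if its product with every strongly Fr\'echet
space is Fr\'echet (see \cite{JM1}). It is \emph{bisequential}
\cite{Michael} if every ultrafilter converging to a point $x$ has members
$U_n$ ($n\in\omega$) such that each neighborhood of $x$ contains some $U_n$.
We say that $X$ \emph{hits} $Y$ if $X\cap Y$ is infinite, and we identify a
nontrivial convergent sequence with its range.

\begin{definition}[\cite{Arh}]
A space is $\alpha_1$, $\alpha_2$, or $\alpha_3$ if, for any nontrivial
sequences $X_n$ ($n\in\omega$) converging to a point $x$, there is a
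sequence converging to $x$ that, respectively, almost contains every $X_n$,
hits every $X_n$, or hits $X_n$ for infinitely many $n$.
\end{definition}

Let $\A$ be an almost disjoint family of infinite subsets of a countable
set $N$. Let $\I(\A)$ be the ideal generated by $\A$ and the finite sets,
and let $\A^\perp$ consist of the subsets of $N$ that hit no member of $\A$.
In the space $S(\A)=N\cup\{\infty\}$ the points of $N$ are isolated and the
neighborhoods of $\infty$ are the complements of the members of $\I(\A)$.
Thus an infinite $X\subset N$ converges to $\infty$ exactly when
$X\in\A^\perp$. We say that $\A$ has a property if $S(\A)$ does, and that it
has the property \emph{hereditarily} if all its subfamilies do. The
one-point compactification of the Isbell--Mr\'owka space $\Psi(\A)$ contains
$S(\A)$, and it is Fr\'echet, or $\alpha_3$, exactly when $S(\A)$ is.

Bisequential families are hereditarily $\alpha_3$-FU, and Gruenhage
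\cite{Gruenhage} asked whether every $\alpha_3$-FU family is bisequential.
Simon's ZFC families \cite{Simon} are Fr\'echet and not bisequential, but
they are not $\alpha_3$. The closest earlier work is that of Corral and
Hru\v s\'ak \cite{CH}, who answered the question negatively under several
additional hypotheses, including $\mathfrak c\leq\omega_2$. Theorem
\ref{main} settles it in ZFC, even for hereditarily $\alpha_3$-FU families.

The definition of Arhangel'ski\u\i's $\aleph_0$-bisequential spaces requires
that all countable subspaces be bisequential. These spaces are productively
Fr\'echet and $\alpha_3$ (see \cite{Arh} and the survey \cite{Nyikos}).
Jordan and Mynard \cite{JM2} recorded the problem of finding, in ZFC, a
productively Fr\'echet space that is not $\aleph_0$-bisequential. Corollary
\ref{cor} solves it. In Theorem \ref{alpha2} one cannot replace $\alpha_2$
by $\alpha_1$, since consistently all countable Fr\'echet $\alpha_1$-spaces
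are first countable \cite{DS}.

Arhangel'ski\u\i\ asked whether a space must be $\alpha_3$ if its product
with each regular countably compact Fr\'echet space is Fr\'echet, and Nogura
\cite{Nogura} gave a counterexample under CH. Regular countably compact
Fr\'echet spaces are strongly Fr\'echet, so Theorem \ref{nothered} gives a
counterexample unless $\omega_1=\bb<\mathfrak a$. Consistent examples of
$\alpha_3$-FU families that are not hereditarily $\alpha_3$ appear in
\cite{CH}. We do not know whether Theorem \ref{nothered} holds in ZFC, or
whether the family in Theorem \ref{main} can be made $\alpha_2$ in ZFC.

\section{The basic construction}

Our starting point is an idea of Dow and Pecoraro \cite{DP}, which has a
precursor in \cite{BMZ}. To make a space fail to be H-separable, they index
disjoint dense sets by $2^{<\omega}$, assign a separate branch to each
member of an unbounded family, and use that function to cut finite pieces
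from the sets along the branch. Unboundedness lets the resulting sets catch
every selection infinitely often, while the distinctness of the branches
preserves a weaker selection property. We take these same sets as the
members of an almost disjoint family, and we put one such family at each
level of countable cofinality of a mod finite chain. Spreading an almost
disjoint family over such levels goes back to Balcar and Vojt\'a\v s
\cite{BV}.

We use the standard facts that $\bb$ is regular and that
$\omega_1\leq\mathfrak t\leq\bb\leq\mathfrak a$ (see \cite{Blass}). Fix a
$<^*$-increasing unbounded family $\{f_\xi:\xi<\bb\}\subset\omega^\omega$ of
strictly increasing functions, and distinct $\rho_\xi\in2^\omega$
($\xi<\bb$). Let $N=\{q_\ell:\ell\in\omega\}$ be a countably infinite set.

\begin{definition}
A \emph{system} is a family $Q=\{Q_t:t\in2^{<\omega}\}$ of pairwise
disjoint, possibly empty, subsets of $N$. For $\xi<\bb$ put
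$$B_\xi=\bigcup_{n\in\omega}
\bigl(Q_{\rho_\xi\restriction n}\cap\{q_\ell:\ell<f_\xi(n)\}\bigr),$$
and let $\B(Q)$ consist of those $B_\xi$ that are infinite.
\end{definition}

Each $B_\xi$ has finite intersection with each $Q_t$, and distinct branches
share only finitely many nodes. Hence $B_\xi\cap B_\zeta$ is finite for
$\xi\neq\zeta$. The next proof is the argument against H-separability from
\cite{DP}.

\begin{proposition}\label{catch}
Let $Q$ be a system and let $\{U_n:n\in\omega\}$ be a descending sequence of
sets, each of which meets every $Q_t$. Then $\bb$ many members of $\B(Q)$
hit every $U_n$.
\end{proposition}

\begin{proof}
Pick $x_t\in U_{|t|}\cap Q_t$ for each $t$, and take $h\in\omega^\omega$ with
$\{x_t:t\in2^n\}\subset\{q_\ell:\ell<h(n)\}$ for all $n$. For all
sufficiently large $\xi<\bb$, the set $L=\{n:h(n)<f_\xi(n)\}$ is infinite.
Then $\{x_{\rho_\xi\restriction n}:n\in L\}$ is an infinite subset of $B_\xi$
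that is almost contained in every $U_m$.
\end{proof}

On the other hand, $\B(Q)$ has good convergence properties. The following
proof shows that its subfamilies are bisequential and then applies the usual
argument that bisequential spaces are $\alpha_3$.

\begin{proposition}\label{tree}
For each system $Q$, every $\B\subset\B(Q)$ is $\alpha_3$.
\end{proposition}

\begin{proof}
Let $X_n\in\B^\perp$ ($n\in\omega$) be infinite. The sets that hit $X_n$ for
only finitely many $n$ form a proper ideal containing $\B$ and the finite
sets. Let $p$ be an ultrafilter on $N$ disjoint from this ideal.

We first find a descending sequence $U_k\in p$ such that each member of $\B$
is almost disjoint from some $U_k$. Put $W_s=\bigcup\{Q_t:s\subseteq t\}$.
If $p$ contains $N\setminus W_\emptyset$ or some $Q_t$, let every $U_k$ be
that set. Otherwise, since
$W_s=Q_s\cup W_{s^\frown0}\cup W_{s^\frown1}$, there is $\rho\in2^\omega$ with
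$W_{\rho\restriction k}\in p$ for all $k$. If $\rho=\rho_\xi$ and
$B_\xi\in\B$ for some $\xi$, let $U_k=W_{\rho\restriction k}\setminus B_\xi$.
If not, let $U_k=W_{\rho\restriction k}$. This works because $B_\zeta$ is
disjoint from $W_{\rho\restriction k}$ whenever
$\rho_\zeta\restriction k\neq\rho\restriction k$.

Choose $n_0<n_1<\cdots$ such that $U_k$ hits $X_{n_k}$, and let
$Y=\bigcup_k(U_k\cap X_{n_k})$. Then $Y$ hits every $X_{n_k}$. For each $m$
we have $Y\subset U_m\cup\bigcup_{k<m}X_{n_k}$, and so $Y\in\B^\perp$.
\end{proof}

We record a familiar use of $\bb$.

\begin{proposition}\label{bound}
Let $X_n$ ($n\in\omega$) be countably infinite sets. Let $\mathcal R$ be a
family of fewer than $\bb$ sets, each of which hits $X_n$ for only finitely
many $n$. Then there are cofinite subsets $X_n'\subset X_n$ such that each
$R\in\mathcal R$ meets $X_n'$ for only finitely many $n$.
\end{proposition}

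\begin{proof}
Enumerate $X_n$ as $\{x^n_j:j\in\omega\}$. For $R\in\mathcal R$ choose
$g_R\in\omega^\omega$ with $R\cap X_n\subset\{x^n_j:j<g_R(n)\}$ whenever
$R\cap X_n$ is finite. Take $g$ that mod finite dominates every $g_R$, and
put $X_n'=X_n\setminus\{x^n_j:j<g(n)\}$.
\end{proof}

The Fr\'echet property will be obtained from this next criterion.

\begin{proposition}\label{productive}
Let $\A$ be an almost disjoint family on $N$. Suppose that for any distinct
$A_n\in\A$ and infinite $X_n\subset A_n$ ($n\in\omega$), some
$Y\in(\A\setminus\{A_n:n\in\omega\})^\perp$ hits $X_n$ for infinitely many
$n$. Then $\A$ is productively Fr\'echet, and in particular Fr\'echet.
\end{proposition}

\begin{proof}
Let $Z$ be strongly Fr\'echet and let $(x,z)$ be in the closure of
$D\subset S(\A)\times Z$. If $(x,z)$ is in the closure of
$D\cap(\{x\}\times Z)$, we use that $Z$ is Fr\'echet. So we may assume that
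$x=\infty$ and $D\subset N\times Z$.

For $L\subset N$ let $D[L]=\{w:(\exists i\in L)\ (i,w)\in D\}$. Call $L$
\emph{large} if $z\in\overline{D[L\setminus F]}$ for all finite $F$. Call an
infinite $X\subset N$ \emph{good} if there are points $w_i$ ($i\in X$)
converging to $z$ with $(i,w_i)\in D$. Infinite subsets of good sets are
good, and a set that hits a good set is large. The complement of each
member of $\I(\A)$ is large.

For any descending sequence $\{L_k:k\in\omega\}$ of large sets, some good
set is almost contained in every $L_k$. Indeed, as $Z$ is strongly
Fr\'echet, there are $(i_k,w_k)\in D$ with
$i_k\in L_k\setminus\{q_\ell:\ell<k\}$ and $w_k\to z$. We then pass to a
subsequence on which the $i_k$ are distinct.

It suffices to find a good set in $\A^\perp$, so suppose there is none. We
recursively choose distinct $A_n\in\A$ and good $X_n\subset A_n$. At step
$n$, the large set $N\setminus\bigcup_{m<n}A_m$ contains a good set. That set
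hits some $A_n\in\A$, and we let $X_n$ be the intersection. Now take $Y$ as
in the hypothesis. Each $L_k=Y\setminus\bigcup_{m<k}A_m$ hits some $X_n$ and
so is large. A good set that is almost contained in every $L_k$ belongs to
$\A^\perp$, a contradiction.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $\{R_\alpha:\alpha<\kappa\}$ of subsets of $N$
with $R_\alpha\subset^*R_\beta$ for $\alpha<\beta$. A set \emph{hits the
chain} if it hits some $R_\alpha$. A system $Q$ is \emph{placed at}
$\delta<\kappa$ if every $Q_t$ is a subset of $R_\delta$ and, for each
$\alpha<\delta$, the set $R_\alpha$ meets $Q_t$ for only finitely many $t$.
\end{definition}

Let $E_\kappa$ be the set of ordinals below $\kappa$ of cofinality $\omega$.
Our main lemma says that convergence is well behaved along the chain,
whichever systems are placed on it.

\begin{lemma}\label{mainLemma}
Let $\kappa\leq\bb$ be regular and uncountable, let
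$\{R_\alpha:\alpha<\kappa\}$ be a chain, and let $Q^\delta$ be a system
placed at $\delta$ for each $\delta\in E_\kappa$. Then
$\A=\bigcup\{\B(Q^\delta):\delta\in E_\kappa\}$ is almost disjoint,
$|\A|\leq\bb$, and every $\A'\subset\A$ satisfies the following.
\begin{enumerate}
\item If each $X_n\in(\A')^\perp$ ($n\in\omega$) hits the chain, then there
are $\gamma<\kappa$ and $Y\subset R_\gamma$ such that $Y\in(\A')^\perp$ and
$Y$ hits $X_n$ for infinitely many $n$.
\item $\A'$ is productively Fr\'echet.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\B_\delta=\B(Q^\delta)$ for $\delta\in E_\kappa$, and
$\B_\delta=\emptyset$ for all other $\delta<\kappa$. A member of $\B_\delta$
is contained in $R_\delta$, and it is a union of finite pieces of the sets
$Q^\delta_t$. It is therefore almost disjoint from $R_\alpha$ for all
$\alpha<\delta$. It follows that $\A$ is almost disjoint. Clearly
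$|\A|\leq\bb$.

To prove (1), let $\beta_n$ be least such that $X_n$ hits $R_{\beta_n}$, and
replace $X_n$ by $X_n\cap R_{\beta_n}$. By passing to a subsequence, assume
that the sequence of $\beta_n$'s is constant or strictly increasing. Let
$\gamma=\sup_n\beta_n<\kappa$. In either case each $\beta<\gamma$ is below
all but finitely many $\beta_n$, so $R_\beta$ hits $X_n$ for only finitely
many $n$. Apply Proposition \ref{bound} to $\{R_\beta:\beta<\gamma\}$ and put
$W=R_\gamma\cap\bigcup_nX_n'$. Then $W$ almost contains each $X_n$.

For $\beta<\gamma$, the set $W\cap R_\beta$ is covered by finitely many
$X_n$, so $W$ hits no member of $\A'\cap\B_\beta$. For $\beta>\gamma$, it
hits no member of $\B_\beta$ because $W\subset R_\gamma$. By Proposition
\ref{tree} (or trivially, if $\B_\gamma$ is empty), some
$Y_0\in(\A'\cap\B_\gamma)^\perp$ hits $W\cap X_n$ for infinitely many $n$.
Then $Y=Y_0\cap W$ is as required.

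For (2), let $A_n\in\A'$ be distinct and let $X_n\subset A_n$ be infinite.
Each $X_n$ hits the chain. So (1), applied to
$\A'\setminus\{A_n:n\in\omega\}$, verifies the hypothesis of Proposition
\ref{productive}.
\end{proof}

It remains to place the systems so that Proposition \ref{catch} applies to
enough sets. For chains of length $\omega_1$ we use the following theorem of
Moore \cite{Moore}, with the countable set of colors taken to be
$2^{<\omega}$.

\begin{proposition}[Moore]\label{moore}
There is a function $c:[\omega_1]^2\to2^{<\omega}$ such that, for all
uncountable $S,T\subset\omega_1$ and all $t\in2^{<\omega}$, there are
$\alpha\in S$ and $\delta\in T$ with $\alpha<\delta$ and $c(\alpha,\delta)=t$.
\end{proposition}

Thus, for uncountable $S$ and each $t$, only countably many $\delta$ satisfy
$t\notin\{c(\alpha,\delta):\alpha\in S\cap\delta\}$. Hence $c(\cdot,\delta)$
maps $S\cap\delta$ onto $2^{<\omega}$ for all sufficiently large
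$\delta<\omega_1$.

\begin{lemma}\label{guess}
Let $\{R_\alpha:\alpha<\omega_1\}$ be a chain and let $P_\alpha$
($\alpha<\omega_1$) be pairwise almost disjoint infinite subsets of $N$. Call
$U\subset N$ \emph{rich} if, for each $\eta<\omega_1$, there are uncountably
many $\alpha$ such that $(U\cap P_\alpha)\setminus R_\eta$ hits the chain.

There are systems $Q^\delta$ placed at $\delta$ ($\delta\in E_{\omega_1}$)
such that, for each rich $U$, there is a club of $\delta$ for which $U$ meets
every $Q^\delta_t$.
\end{lemma}

\begin{proof}
For $\delta\in E_{\omega_1}$ fix a strictly increasing sequence
$\{\delta_k:k\in\omega\}$ cofinal in $\delta$. Since $\delta$ is countable,
there are pairwise disjoint sets $P^\delta_\alpha=^*P_\alpha$
($\alpha<\delta$). Define
$$Q^\delta_t=\Bigl(R_\delta\setminus\bigcup_{k\leq|t|}R_{\delta_k}\Bigr)\cap
\bigcup\{P^\delta_\alpha:\alpha<\delta,\ c(\alpha,\delta)=t\}.$$
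These sets are pairwise disjoint. The set $R_{\delta_k}$ can meet
$Q^\delta_t$ only if $|t|<k$, and each $R_\alpha$ with $\alpha<\delta$ is
almost contained in some $R_{\delta_k}$. So $Q^\delta$ is placed at $\delta$.

Let $U$ be rich. For $\eta<\omega_1$ let $S_\eta$ be the uncountable set of
$\alpha$ from the definition. For $\alpha\in S_\eta$ choose
$\beta(\eta,\alpha)$ such that $(U\cap P_\alpha)\setminus R_\eta$ hits
$R_{\beta(\eta,\alpha)}$. Also choose $\mu(\eta)<\omega_1$ such that
$c(\cdot,\delta)$ maps $S_\eta\cap\delta$ onto $2^{<\omega}$ for all
$\delta\geq\mu(\eta)$. The $\delta\in E_{\omega_1}$ that are closed under the
functions $\beta$ and $\mu$ form a club.

Take such a $\delta$ and any $t$, and set $\eta=\delta_{|t|}$. There is
$\alpha\in S_\eta\cap\delta$ with $c(\alpha,\delta)=t$. The set
$(U\cap P_\alpha\cap R_{\beta(\eta,\alpha)})\setminus R_\eta$ is infinite. It
is almost contained in $Q^\delta_t$, because $\beta(\eta,\alpha)<\delta$ and
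$R_{\delta_k}\subset^*R_\eta$ for $k\leq|t|$.
\end{proof}

\section{The examples}

For the first two examples fix a chain $\{R_\alpha:\alpha<\omega_1\}$ on
$\omega$ with every $R_{\alpha+1}\setminus R_\alpha$ infinite. If
$\bb>\omega_1$, any such chain will do. If $\bb=\omega_1$, then
$\mathfrak t=\omega_1$, and we take the complements of the members of a
strictly decreasing tower. In this way we have:
\begin{equation}\label{dich}
\text{if $\bb=\omega_1$, then every infinite subset of $\omega$ hits the
chain.}\tag{$*$}
\end{equation}

The first example proves Theorem \ref{main} and, by way of the space
$S(\A)$, Corollary \ref{cor}.

\begin{theorem}
There is an almost disjoint family $\A$ of cardinality $\bb$ that is not
bisequential, although each of its subfamilies is $\alpha_3$ and
productively Fr\'echet.
\end{theorem}

\begin{proof}
Let $N=\omega$. The sets $P_\alpha=R_{\alpha+1}\setminus R_\alpha$ are
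infinite and pairwise almost disjoint. Take the systems $Q^\delta$ from
Lemma \ref{guess} and let
$\A=\bigcup\{\B(Q^\delta):\delta\in E_{\omega_1}\}$. By Lemma
\ref{mainLemma}, $\A$ is almost disjoint, $|\A|\leq\bb$, and every subfamily
is productively Fr\'echet.

\begin{claim}
Every $\A'\subset\A$ is $\alpha_3$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $X_n\in(\A')^\perp$ ($n\in\omega$) be infinite. If $X_n$ hits the chain
for infinitely many $n$, apply Lemma \ref{mainLemma}(1) to those sets.
Otherwise we may assume that no $X_n$ hits the chain, and then
$\bb>\omega_1$ by \eqref{dich}. Apply Proposition \ref{bound} to
$\{R_\alpha:\alpha<\omega_1\}$ and let $Y=\bigcup_nX_n'$. Then $Y$ hits every
$X_n$, and each $Y\cap R_\alpha$ is a finite union of finite sets. Every
member of $\A$ is contained in some $R_\alpha$, so $Y\in\A^\perp$.
\end{proof}

\begin{claim}
$\A$ is not bisequential and $|\A|=\bb$.
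\end{claim}

\begin{proof}[Proof of Claim]
The sets that hit only countably many $P_\alpha$ form a proper ideal $\J$
containing the finite sets. Since $R_\delta$ hits no $P_\alpha$ with
$\alpha\geq\delta$, we have $\A\subset\J$. Let $p$ be an ultrafilter on
$\omega$ disjoint from $\J$. Then $p$ converges to $\infty$ in $S(\A)$. If
$\alpha\geq\eta$, then $P_\alpha$ is contained in $R_{\alpha+1}$ and is almost
disjoint from $R_\eta$. Hence every member of $p$ is rich.

Consider any $U_n\in p$ ($n\in\omega$). By taking finite intersections, we
may assume that they are descending. Intersecting countably many clubs from
Lemma \ref{guess}, we find $\delta$ such that every $U_n$ meets every
$Q^\delta_t$. By Proposition \ref{catch}, there are $\bb$ many $B\in\A$ that
hit every $U_n$. For any such $B$, the neighborhood $S(\A)\setminus B$ of
$\infty$ contains no $U_n$.
\end{proof}

The two claims complete the proof.
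\end{proof}

For the second example we use the same chain to attach a countable dense set
to a known compact space. That space is the Eberlein compactum of strictly
decreasing partial functions on $\omega_1$. Nyikos announced that it is not
bisequential, and Cie\'sla \cite{Ciesla} gave a proof. The next proposition
and the choice of ultrafilter in Claim \ref{notbis} are adapted from that
proof. The empty set counts as a clique in every graph.

\begin{proposition}\label{graph}
There are a graph $G$ on $\omega_1$ with no infinite clique and a proper
$\sigma$-ideal $\J$ on $\omega_1$ containing the finite sets such that, for
any $S_1,\dots,S_k\notin\J$, some clique meets every $S_i$.
\end{proposition}

\begin{proof}
We may work on $\omega_1\times\omega_1$. Join $(\zeta,\eta)$ to
$(\zeta',\eta')$ when $\zeta<\zeta'$ and $\eta>\eta'$. An infinite clique
would give an infinite decreasing sequence of ordinals. Let $\J$ consist of
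the sets with only countably many uncountable vertical sections. Given
$S_1,\dots,S_k\notin\J$, choose $\zeta_1<\dots<\zeta_k$ such that the section
of $S_i$ at $\zeta_i$ is uncountable. Then choose $\eta_k<\dots<\eta_1$ with
$(\zeta_i,\eta_i)\in S_i$.
\end{proof}

Now we prove Theorem \ref{alpha2}.

\begin{theorem}
A countable discrete space $N$ has a 0-dimensional compactification $K$ of
weight $\omega_1$ that is Fr\'echet and $\alpha_2$, and in which
$N\cup\{x\}$ is not bisequential for some $x\in K$.
\end{theorem}

\begin{proof}
Let $G$ and $\J$ be as in Proposition \ref{graph}, and let
$\E\subset2^{\omega_1}$ be the space of cliques of $G$. Its points have
finite support, so $\E$ lies in a $\Sigma$-product of two-point spaces and is
Fr\'echet.

For each $n$ fix a finite graph $V_n$ with the following extension property:
for any set $H$ of at most $n$ vertices and any $H'\subset H$, there is a
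vertex outside $H$ whose neighbors in $H$ are exactly the members of $H'$.
(A large random graph has this property with positive probability.) We
recursively choose $g_\alpha\in\prod_nV_n$ ($\alpha<\omega_1$) such that, for
$\beta<\alpha$ and all but finitely many $n$, the vertices $g_\alpha(n)$ and
$g_\beta(n)$ are distinct, and they are adjacent if and only if $\alpha$ and
$\beta$ are adjacent in $G$. At step $\alpha$, list $\alpha$ without
repetitions as $\{\beta_i:i<|\alpha|\}$. Let $m(n)\leq\min(n,|\alpha|)$ be
largest such that the vertices $g_{\beta_i}(n)$ ($i<m(n)$) are distinct. Use
the extension property to choose $g_\alpha(n)$ correctly with respect to
these vertices. This suffices, as each $i<|\alpha|$ is below $m(n)$ for all
large $n$.

Let $N$ be the set of pairs $(n,H)$ where $H$ is a clique of $V_n$, and put
$$D_\alpha=\{(n,H)\in N:n\notin R_\alpha\text{ and }g_\alpha(n)\in H\}.$$
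If $\alpha\neq\beta$ are not adjacent, then $D_\alpha\cap D_\beta$ is finite.
For $F\in\E$ the set
$$T_F=N\cap\Bigl\{(n,\{g_\alpha(n):\alpha\in F\}):
n\in\omega\setminus\bigcup_{\alpha\in F}R_\alpha\Bigr\}$$
is infinite. It is contained in $D_\alpha$ for $\alpha\in F$, and it is almost
disjoint from $D_\beta$ for $\beta\notin F$.

Let $K$ be the Stone space of the algebra generated by the sets $D_\alpha$
and the finite subsets of $N$. By the last paragraph, the map
$u\mapsto\{\alpha:D_\alpha\in u\}$ is a homeomorphism from $K\setminus N$
onto $\E$. So we write $K=N\cup\E$. Its clopen algebra has cardinality
$\omega_1$ and is generated by the finite subsets of $N$ and the sets
$\overline{D_\alpha}=D_\alpha\cup\{F\in\E:\alpha\in F\}$.

\begin{claim}\label{notbis}
The subspace $N\cup\{\emptyset\}$ is not bisequential.
\end{claim}

\begin{proof}[Proof of Claim]
For $U\subset N$ let $M(U)=\{\alpha:U\cap D_\alpha\text{ is finite}\}$, and
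call $U$ \emph{small} if $M(U)\notin\J$. Given small sets $U_1,\dots,U_k$ and
a finite $F'\subset\omega_1$, there is a clique $F$ that meets each
$M(U_i)\setminus F'$, and we may take it disjoint from $F'$. The infinite set
$T_F$ is almost disjoint from each $U_i$ and from each $D_\beta$ with
$\beta\in F'$. Hence there is a free ultrafilter $p$ on $N$ that contains no
small set and no $D_\beta$. It converges to the point $\emptyset$ of $\E$.

If $U_n\in p$ for $n\in\omega$, then each $M(U_n)$ is in $\J$, so there is
$\alpha\notin\bigcup_nM(U_n)$. The neighborhood
$K\setminus\overline{D_\alpha}$ of $\emptyset$ contains no $U_n$.
\end{proof}

\begin{claim}\label{twostep}
If $X\subset N$ and $x\in\E\cap\overline X$, then there are infinite sets
$X_n\subset X$ converging to points $x_n\in\E$ such that $x_n\to x$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $O$ be a clopen neighborhood of $x$, so that $X\cap O$ is infinite. Any
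finite $F\subset\omega_1$ for which $X\cap O\cap\bigcap_{\alpha\in F}D_\alpha$
is infinite is a clique. As there is no infinite clique, there is a maximal
such $F$. The corresponding intersection converges to the point $F$, which
lies in $O$. Thus $x$ is in the closure of the set of points of $\E$ that are
limits of sequences from $X$. The claim follows since $\E$ is Fr\'echet (we
allow $x_n=x$).
\end{proof}

We now show that $K$ is $\alpha_2$ and Fr\'echet. Since $\E$ is closed and
Fr\'echet, for the latter we need only consider $X$ and $x$ as in Claim
\ref{twostep}.

Suppose first that $\bb>\omega_1$. Given $x\in\E$, let $\mathcal R$ consist of
the complements of the clopen neighborhoods of $x$. If sequences $X_n$
converge to $x$, then Proposition \ref{bound} gives a sequence
$\bigcup_nX_n'$ that converges to $x$ and hits them all. If instead the
$X_n$ are as in Claim \ref{twostep}, then Proposition \ref{bound} again
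applies, and any choice of points $y_n\in X_n'$ converges to $x$.

Now suppose that $\bb=\omega_1$. For $\gamma<\omega_1$ put
$$K_\gamma=\{(n,H)\in N:n\in R_\gamma\}\cup\{F\in\E:F\subset\gamma\}.$$
For $\alpha\geq\gamma$, the set $\overline{D_\alpha}\cap K_\gamma$ is a finite
subset of $N$. So $K_\gamma$ is second countable. The sets $K_\gamma$
increase mod finite, and by \eqref{dich} each infinite subset of $K$ hits one
of them. Therefore, given $x\in\E$ and infinite sets $X_n$ ($n\in\omega$),
a single $K_\gamma$ contains $x$ and hits every $X_n$. If all the $X_n$
converge to $x$, then first countability of $K_\gamma$ gives a sequence that
converges to $x$ and almost contains every $X_n\cap K_\gamma$. If the $X_n$
are as in Claim \ref{twostep}, then each $x_n$, and hence $x$, is in the
closure of $X\cap K_\gamma$. So a sequence from $X\cap K_\gamma$ converges
to $x$.
\end{proof}

The last example proves Theorem \ref{nothered}. Here Lemma \ref{mainLemma} is
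applied to a chain of length $\bb$. The cardinality of the example is the
least possible, since by Proposition \ref{bound} every almost disjoint family
of cardinality less than $\bb$ is $\alpha_1$.

\begin{theorem}[$\bb>\omega_1$ or $\mathfrak a=\omega_1$]
There is an $\alpha_3$-FU almost disjoint family
$\A\cup\{C_n:n\in\omega\}$ of cardinality $\bb$ such that $\A$ is
productively Fr\'echet and is not $\alpha_3$.
\end{theorem}

\begin{proof}
Let $N=\omega\times\omega$, with columns $C_n=\{n\}\times\omega$. In this
proof the chain is $R_\alpha=\{(n,j):j<f_\alpha(n)\}$ ($\alpha<\bb$). Each
$R_\alpha$ is almost disjoint from every column.

Any set $X$ that meets infinitely many columns hits the chain. To see this,
choose for each $m$ a point $(n_m,h(m))\in X$ with $n_m\geq m$. For some
$\alpha$, there are infinitely many $m$ with
$h(m)<f_\alpha(m)\leq f_\alpha(n_m)$.

Call a set \emph{wide} if it hits infinitely many columns. If $U$ is wide,
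then so is $U\setminus R_\eta$ for every $\eta<\bb$.

\begin{claim}
There are systems $Q^\delta$ placed at $\delta$ ($\delta\in E_\bb$) such that
each wide set meets every $Q^\delta_t$ for some $\delta$.
\end{claim}

\begin{proof}[Proof of Claim]
Assume first that $\bb>\omega_1$. Shelah's club guessing theorem
\cite[Chapter III]{Shelah} states that, for regular $\kappa\geq\omega_2$,
there are strictly increasing sequences $\{\delta_k:k\in\omega\}$ cofinal in
$\delta$ ($\delta\in E_\kappa$) such that every club of $\kappa$ contains one
of them. Fix these for $\kappa=\bb$. List $2^{<\omega}$ without repetitions as
$\{t_k:k\in\omega\}$, and put
$$Q^\delta_{t_k}=(R_\delta\cap R_{\delta_{k+1}})\setminus
\bigcup_{j\leq k}R_{\delta_j}.$$
These sets are pairwise disjoint and $R_{\delta_j}$ can meet $Q^\delta_{t_k}$
only if $k<j$, so $Q^\delta$ is placed at $\delta$. Given a wide $U$, choose
$\beta(\eta)<\bb$ for each $\eta<\bb$ such that $U\setminus R_\eta$ hits
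$R_{\beta(\eta)}$. There is $\delta$ such that every $\delta_k$ is closed under
$\beta$. Then $U$ hits $R_{\delta_{k+1}}\setminus R_{\delta_k}$ for every $k$,
and this set is mod finite equal to $Q^\delta_{t_k}$.

Now assume that $\mathfrak a=\omega_1$, so that $\bb=\omega_1$. Take a maximal
almost disjoint family of cardinality $\omega_1$. After finite modifications,
countably many of its members partition the underlying set. So we may assume
that the family is $\{C_n:n\in\omega\}\cup\{P_\alpha:\alpha<\omega_1\}$,
listed without repetitions. A wide set $V$ hits uncountably many $P_\alpha$.
Otherwise, let $\{P^j:j\in\omega\}\subset\{P_\alpha:\alpha<\omega_1\}$ include
all those that it hits, and choose points
$v_k\in V\setminus\bigcup_{j\leq k}P^j$ in distinct columns. The set
$\{v_k:k\in\omega\}$ would contradict maximality. Also, every infinite subset
of a $P_\alpha$ meets infinitely many columns and so hits the chain. Taking
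$V=U\setminus R_\eta$, we see that every wide $U$ is rich. Now apply Lemma
\ref{guess}.
\end{proof}

Let $\A=\bigcup\{\B(Q^\delta):\delta\in E_\bb\}$ and
$\widehat\A=\A\cup\{C_n:n\in\omega\}$. By Lemma \ref{mainLemma}, $\A$ is
almost disjoint and productively Fr\'echet. The columns belong to $\A^\perp$,
so $\widehat\A$ is almost disjoint as well. By the claim and Proposition
\ref{catch}, each wide set hits $\bb$ many members of $\A$. Hence $|\A|=\bb$,
and the columns witness that $\A$ is not $\alpha_3$.

Every infinite member of $\widehat\A^\perp$ meets infinitely many columns and
so hits the chain. Given a sequence of such sets, Lemma \ref{mainLemma}(1)
provides $Y\in\A^\perp$ that hits infinitely many terms and is contained in
some $R_\gamma$. Then $Y\in\widehat\A^\perp$, and so $\widehat\A$ is
$\alpha_3$.

Finally, let $X\notin\I(\widehat\A)$. Suppose that $X$ hits only finitely many
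members of $\A$. Then the members of $\widehat\A$ that it hits are included
in some $\{A_k:k\in\omega\}\subset\widehat\A$, and distinct points
$x_k\in X\setminus\bigcup_{j\leq k}A_j$ form a member of $\widehat\A^\perp$.
If $X$ hits infinitely many members of $\A$, then so does $X\cap R_\gamma$ for
some $\gamma<\bb$, and thus $X\cap R_\gamma\notin\I(\A)$. Since $\A$ is
Fr\'echet, $X\cap R_\gamma$ has an infinite subset in $\A^\perp$, and this
subset hits no column. Therefore $\widehat\A$ is Fr\'echet.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arh} A. V. Arhangel'ski\u\i, \emph{The frequency spectrum of a
topological space and the product operation}, Trans. Moscow Math. Soc.
(1981), 163--200.

\bibitem{BV} B. Balcar and P. Vojt\'a\v s, \emph{Almost disjoint refinement
of families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980), 465--470.

\bibitem{BMZ} S. Bardyla, F. Maesano, and L. Zdomskyy, \emph{Selective
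separability properties of Fr\'echet-Urysohn spaces and their products},
arXiv:2305.17059.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Ciesla} T. Cie\'sla, \emph{A filter on a collection of finite sets
and Eberlein compacta}, arXiv:1712.02569.

\bibitem{CH} C. Corral and M. Hru\v s\'ak, \emph{Fr\'echet-like properties
and almost disjoint families}, Topology Appl. 277 (2020), 107216.

\bibitem{DP} A. Dow and H. Pecoraro, \emph{New examples in the study of
selectively separable spaces}, arXiv:2509.22590.

\bibitem{DS} A. Dow and J. Stepr\=ans, \emph{Countable Fr\'echet
$\alpha_1$-spaces may be first countable}, Arch. Math. Logic 32 (1992),
33--50.

\bibitem{Gruenhage} G. Gruenhage, \emph{Products of Fr\'echet spaces},
Topology Proc. 30 (2006), 475--499.

\bibitem{JM1} F. Jordan and F. Mynard, \emph{Productively Fr\'echet spaces},
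Czechoslovak Math. J. 54 (2004), 981--990.

\bibitem{JM2} F. Jordan and F. Mynard, \emph{Compatible relations on filters
and stability of local topological properties under supremum and product},
arXiv:math/0409609.

\bibitem{Michael} E. Michael, \emph{A quintuple quotient quest}, General
Topology and Appl. 2 (1972), 91--138.

\bibitem{Moore} J. T. Moore, \emph{A solution to the L space problem},
J. Amer. Math. Soc. 19 (2006), 717--736; arXiv:math/0501524.

\bibitem{Nogura} T. Nogura, \emph{A counterexample for a problem of
Arhangel'skii concerning products of Fr\'echet spaces}, Topology Appl. 25
(1987), 75--80.

\bibitem{Nyikos} P. J. Nyikos, \emph{Workshop lecture on products of
Fr\'echet spaces}, Topology Appl. 157 (2010), 1485--1490.

\bibitem{Shelah} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.

\bibitem{Simon} P. Simon, \emph{A compact Fr\'echet space whose square is not
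Fr\'echet}, Comment. Math. Univ. Carolin. 21 (1980), 749--753.

\end{thebibliography}

\end{document}
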